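\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{Anomalies in the Space of Coupling Constants\\ and the Smallest Phases That Match Them}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An anomaly in the periodicity of the $\theta$-angle prevents a four-dimensional gauge theory from being trivially gapped for all $\theta$. We determine how much topological order is needed to remain gapped without a phase transition. For every simple, simply connected gauge group with massive fermions, we give a necessary and sufficient condition for a symmetric deformation to such a phase, and we construct the deformation when the condition holds. For $SU(N)$ with $N_f$ flavors of $N$-ality $\nu$, the smallest possible infrared gauge group is $\ZZ_\ell$, where $\ell$ is the least integer whose square is divisible by $\gcd(N,\nu^2N_f)$. For the other groups it is trivial, $\ZZ_2$ or $\ZZ_3$. We also compute the exact order of the anomaly for Dirac fermions in any irreducible representation, including non-spin backgrounds. This exposes anomalies in $Sp(N)$ QCD that are invisible on spin manifolds. The results on phases assume the standard description of four-dimensional TQFTs and confinement of pure Yang-Mills theory at $\theta=0$.
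\end{abstract}

\tableofcontents

\section{Introduction and Summary}

\subsection{Anomalies and Phase Transitions}

Background fields for global symmetries can make the instanton number $k$ of a gauge theory fractional. The fractional part is fixed by the background, and the partition function obeys
\begin{equation}\label{shift}
Z[\theta+2\pi]=e^{2\pi i k}\,Z[\theta]~.
\end{equation}
If no counterterm depending continuously on $\theta$ removes this phase, there is an anomaly in the space of coupling constants \cite{CFLS1,CFLS2}. It extends the time-reversal anomalies of \cite{GKKS,GKS}.

C\'ordova, Freed, Lam and Seiberg \cite{CFLS2} computed this anomaly in pure Yang-Mills theory for all simple, simply connected groups. They also computed it in $SU(N)$ and $Sp(N)$ QCD on spin manifolds. When it is non-zero, the theory cannot be trivially gapped for all $\theta$. A phase transition is not the only alternative: following \cite{HLS}, they showed that $SU(N)$ Yang-Mills theory Higgsed to $\ZZ_N$ matches the anomaly without one.

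This leaves two questions. Which topological phases can replace the transition? And if anomaly matching allows a phase, can the gauge theory actually be deformed to it? We answer both.

We call a family of theories \emph{smooth} if it is gapped with a unique vacuum for every $\theta$ and has no phase transition as $\theta$ varies. Topological order is allowed. A \emph{deformation} consists of adding fields that decouple at a high scale, and then changing the couplings continuously. It must preserve the connected flavor symmetry, the one-form symmetry, and all their backgrounds. The new terms must be $2\pi$-periodic in $\theta$, up to continuous counterterms, so that \eqref{shift} continues to hold. Phase transitions may occur along the way.

We use two standard physical inputs, which we do not prove.
\begin{itemize}
\item[(I)] A gapped four-dimensional theory with a unique vacuum is described at long distances by a gauge theory of a finite group $\Gamma$, possibly with fermionic charges \cite{LKW,LW,JF}. Backgrounds couple to it by twisting the $\Gamma$ gauge field and through a local topological action (see \cite{Tachikawa,HT,DY}).
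\item[(II)] Pure Yang-Mills theory with a simply connected gauge group is trivially gapped at $\theta=0$.
\end{itemize}
The computations of the anomaly use neither.

\subsection{Avoiding the Transition in Yang-Mills Theory and QCD}

Let $G$ be a compact, simple, simply connected gauge group, coupled to any collection of massive fermions. The allowed combinations of color, flavor and spin fluxes form an abelian group $\Pi$, defined in section \ref{sec:bg}. A $\Gamma$ gauge theory feels these fluxes through a homomorphism $\phi:\Pi\to Z(\Gamma)$, which records the fractional quantum numbers of its lines.

\begin{theorem}
Let $\Pi'\subset\Pi$ be a subgroup of finite index.
\begin{enumerate}
\item Assume (I). If some deformation of the theory is a smooth family with $\ker\phi=\Pi'$, then the anomaly vanishes on backgrounds with fluxes in $\Pi'$.
\item Assume (II). If the anomaly vanishes on these backgrounds, then the theory has a Lagrangian deformation to a smooth family with $\Gamma=\Pi/\Pi'$ and $\ker\phi=\Pi'$.
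\end{enumerate}
\end{theorem}

The smallest possible order $\ell$ of $\Gamma$ is therefore the smallest index of a subgroup on which the anomaly vanishes. The case $\Pi'=\Pi$ is the converse of the constraint in \cite{CFLS2}: if the anomaly vanishes, the theory can be deformed to be trivially gapped for all $\theta$.

To state the values of $\ell$, define
\begin{equation}
m(N)=\begin{cases}N&N\text{ odd}\\2N&N\text{ even}\end{cases}~,\qquad
\rho(M)=\min\{\ell\geq1:\ M\mid\ell^2\}~.
\end{equation}
Let $n$ be the order of the anomaly, i.e.\ the least $n>0$ for which $\theta\to\theta+2\pi n$ is non-anomalous. Table \ref{tab} gives $n$ for $N_f$ degenerate Dirac fermions in an irreducible representation $R$. For $SU(N)$, with $R$ of $N$-ality $\nu$, we find
\begin{equation}\label{ellSU}
\ell=\rho\big(\gcd(N,\nu^2N_f)\big)~.
\end{equation}
Pure Yang-Mills theory is the case $N_f=0$. For the other groups, with arbitrary matter,
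\begin{equation}\label{ellother}
\ell=\begin{cases}1&n=1~,\\ 3&n>1,\ G=E_6~,\\ 2&n>1,\ G=Sp(N),\ Spin(N),\ E_7~.\end{cases}
\end{equation}
In each case the minimum is attained by $\Gamma=\ZZ_\ell$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $m_G$ & $R$ & Order $n$ of the anomaly\\
\hline
$SU(N)$ & $m(N)$ & $d=N/\gcd(N,\nu)$ & $\gcd(m(d),N_f)\,m(N)/m(d)$\\
\hline
$Sp(N)$ & $4/\gcd(4,N)$ & fundamental & $\gcd(4,N_f)/\gcd(4,N,N_f)$\\
\hline
$E_6$ & $3$ & $\mathbf{27}$ & $\gcd(3,N_f)$\\
\hline
$E_7$ & $4$ & $\mathbf{56}$ & $\gcd(4,N_f)$\\
\hline
$Spin(N)$, $N$ odd & $2$ & spinor & $2$ if $4\mid N_f$, otherwise $1$\\
\hline
$Spin(N)$, $N=2$ mod $4$ & $8$ & vector & $2\gcd(4,N_f)$\\
 & & spinor & $\gcd(8,N_f)$\\
\hline
$Spin(N)$, $N=4$ mod $8$ & $4$ & vector & $4$ if $4\mid N_f$, otherwise $2$\\
 & & spinor & $4$\\
\hline
$Spin(N)$, $N=0$ mod $8$ & $2$ & any & $2$\\
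\hline
\end{tabular}
\caption{The order of the anomaly on oriented, not necessarily spin, manifolds. It depends on $R$ only through the action of the center of $G$. If that action is trivial, or if there is no matter, then $n=m_G$. For $G_2$, $F_4$ and $E_8$ we have $n=1$. In the $Spin(N)$ rows $N\geq5$.}
\label{tab}
\end{table}

Several parts of this problem have been studied before. Anber and Poppitz \cite{AP1,AP2} wrote the counterterm conditions for $SU(N)$ with general $N$-ality as a system of congruences, on $T^4$ and on $\CP^2$. They determined when the anomaly is non-zero for $N_f\geq2$. The first row of Table \ref{tab} solves for the order in that setting. Related anomalies in three dimensions appear in \cite{BHS}.

Brennan \cite{Brennan} adapted the $S^2\times S^2$ argument of C\'ordova and Ohmori \cite{CO} to exclude smooth families that preserve a discrete symmetry (see also \cite{BI}). The first half of our theorem extends this reasoning to partially broken one-form symmetries and to fractionalized continuous symmetries. Ando and Thorngren \cite{AT} obtained divisibility constraints on ground state degeneracies from anomalies of families. Bolognesi, Luzio and Santoni \cite{BLS} showed that theories with complete color-flavor locking have no $\theta$-periodicity anomaly. Trivializing an anomaly by a finite extension of the symmetry goes back to \cite{WWW,Tachikawa}.

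To our knowledge, the sharp values \eqref{ellSU} and \eqref{ellother} and the deformation in the second half of the theorem are new. The latter answers, for the $\theta$-circle, a version of the question of whether anomalies are the only obstruction to symmetric deformations (see e.g.\ \cite{Tong}).

\subsection{Examples and Summary}

For $SU(N)$ QCD with fundamental quarks, \eqref{ellSU} gives $\ell=\rho(\gcd(N,N_f))$. With $N=N_f=3$, a smooth family needs at least a $\ZZ_3$ gauge theory. With $N=N_f=4$, a $\ZZ_2$ gauge theory suffices. With $N=3$ and $N_f=2$, the transition can be removed with no topological order, so no deformation invariant built from these symmetries can force it.

For pure $SU(N)$ Yang-Mills theory, the $\ZZ_N$ phase of \cite{CFLS2} is minimal only for square-free $N$. For $Sp(N)$ QCD with $N=2$ mod $4$ and $N_f=0$ mod $4$, there is no anomaly on spin manifolds \cite{CFLS2}. We find $n=\ell=2$, so these theories cannot be trivially gapped for all $\theta$ either.

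We do not use or impose time reversal, charge conjugation or other disconnected symmetries. Imposing them leaves our lower bounds valid, but we do not claim that the bounds are then attained. We also make no claim about which allowed behavior the undeformed theory chooses.

In section \ref{sec:bg} we reduce the anomaly to a question about quadratic forms on $\Pi$. In section \ref{sec:gapped} we prove the theorem. Sections \ref{sec:YM} and \ref{sec:QCD} derive Table \ref{tab} and the values of $\ell$. Appendix \ref{app} describes the Higgs potentials that we use.

\section{Backgrounds and Counterterms}\label{sec:bg}

In this section we give a criterion for the anomaly to vanish on a class of backgrounds. It treats one-form symmetries, twisted flavor bundles and non-spin manifolds together.

\subsection{The Group of Fluxes}

We absorb the phases of the fermion masses into $\theta$. Let $\widetilde F$ be the universal cover of the connected flavor group. Let $\Pi$ be the subgroup of $\{1,(-1)^F\}\times Z(G)\times Z(\widetilde F)$ that acts trivially on all fields, and set
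\begin{equation}
\widetilde H=Spin(4)\times G\times\widetilde F~,\qquad H=\widetilde H/\Pi~.
\end{equation}
We write $\Pi$ additively. Projection to the first factor gives a homomorphism $\epsilon:\Pi\to\ZZ_2$. For any subgroup $\Pi'$, we denote its parts with $\epsilon=0$ and $\epsilon=1$ by $\Pi'_0$ and $\Pi'_1$.

On a closed oriented four-manifold $X$, the spin connection, the dynamical gauge field and the flavor gauge field combine into a connection on an $H$-bundle $P$. The obstruction to lifting $P$ to $\widetilde H$ is a class
\begin{equation}
w\in H^2(X,\Pi)~,\qquad \epsilon(w)=w_2(X)~.
\end{equation}
It is held fixed in the path integral, and it includes the background for the one-form symmetry. A \emph{$\Pi'$-background} is one whose structure group is lifted to $\widetilde H/\Pi'$. For example, working on spin manifolds means taking $\Pi'=\Pi_0$.

Let $\mathfrak t$ be a Cartan subalgebra of $G\times\widetilde F$. An element of $\Pi$ is represented by a value of $\epsilon$ and a flux vector $\xi\in\mathfrak t$, defined modulo coroots. A real Weyl-invariant quadratic form $q$ on $\mathfrak t$ defines a characteristic number $Q_q(P)$. It is normalized so that $Q_q=\int q(\Xi)$ for an abelian flux $\Xi\in H^2(X,\mathfrak t)$. We write
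\begin{equation}
b(\xi,\xi')=q(\xi+\xi')-q(\xi)-q(\xi')~.
\end{equation}
Weyl invariance gives $b(\alpha^\vee,\xi)=\alpha(\xi)\,q(\alpha^\vee)$ for each root $\alpha$. Hence, if $q$ is an integer on the coroots, then $q$ and $b$ mod $1$ are well defined on $\Pi$.

The instanton number is $k=Q_{q_G}$, where $q_G$ equals $1$ on the short coroots of $G$. The counterterms whose coefficients can vary continuously are
\begin{equation}\label{ct}
Q_{q_F}+u\,\sigma(X)~.
\end{equation}
Here $q_F$ is any real invariant form on the flavor Cartan subalgebra, $u\in\RR$, and $\sigma$ is the signature. The anomaly under $\theta\to\theta+2\pi r$ vanishes on $\Pi'$ if $rk$ plus a counterterm \eqref{ct} is an integer for all $\Pi'$-backgrounds.

\subsection{An Integrality Criterion}

We call $q$ \emph{integral on $\Pi'$} if
\begin{enumerate}
\item[(a)] $q$ is an integer on the coroots;
\item[(b)] $b=0$ mod $1$ on $\Pi'_0\times\Pi'_0$;
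\item[(c)] $q$ mod $1$ is constant on $\Pi'_1$.
\end{enumerate}
If $\Pi'_1$ contains an element $e$, then (c) implies (b), because
\begin{equation}
b(\eta,\eta')=q(e+\eta+\eta')-q(e+\eta)-q(e+\eta')+q(e)~.
\end{equation}

\begin{lemma}
The following are equivalent: (i) for some $u$, the number $Q_q+u\sigma$ is an integer on all $\Pi'$-backgrounds; (ii) this holds on $S^4$, $S^2\times S^2$ and $\CP^2$; (iii) $q$ is integral on $\Pi'$. One may take $u=-q(e)$ for any $e\in\Pi'_1$, and $u=0$ if $\Pi'_1$ is empty.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). An instanton on $S^4$ in the $SU(2)$ subgroup of a root $\alpha$ has $Q_q=\pm q(\alpha^\vee)$, which gives (a). Fluxes $\eta,\eta'\in\Pi'_0$ through the two factors of $S^2\times S^2$ have $Q_q=b(\eta,\eta')$, which gives (b). A flux $\xi\in\Pi'_1$ on $\CP^2$ has $Q_q=q(\xi)$ and $\sigma=1$, which gives (c).

Now assume (iii). Both $Q_q$ and $\sigma$ are bordism invariants. The structure group is connected, so its classifying space is simply connected. We can therefore make $X$ connected and simply connected by surgeries over which the background extends \cite{Kreck}. Then $H_2(X,\ZZ)$ is free, and $w$ is the class of an abelian flux
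\begin{equation}
\Xi=\kappa\, e+\sum_i x_i\,\eta_i~.
\end{equation}
Here the $x_i$ are a basis of $H^2(X,\ZZ)$, the class $\kappa$ is an integral lift of $w_2(X)$, and $e$ and $\eta_i$ are flux vectors representing elements of $\Pi'_1$ and $\Pi'_0$. If $\Pi'_1$ is empty, then $X$ is spin and we put $\kappa=0$ and $e=0$.

The complement of a ball in $X$ is homotopic to a wedge of two-spheres, where bundles are determined by $w$. So $P$ differs from the abelian bundle by instantons, which change $Q_q$ by an integer according to (a). By (b) and (c), we have $b(\eta_i,\eta_j)\equiv0$, $2q(\eta_i)\equiv0$, and, when $\Pi'_1$ is not empty, $b(e,\eta_i)\equiv-q(\eta_i)$, all mod $1$. Therefore
\begin{equation}
Q_q\equiv q(e)\,\kappa\cdot\kappa+\sum_i(x_i\cdot x_i-\kappa\cdot x_i)\,q(\eta_i)\pmod 1~.
\end{equation}
Each bracket is even by the Wu formula, so the sum is an integer. Comparing $q(3e)$ with $q(e)$ gives $8q(e)\in\ZZ$. Finally, $\kappa\cdot\kappa=\sigma$ mod $8$ by van der Blij's lemma \cite{MH}. Hence $Q_q\equiv q(e)\sigma$.
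\end{proof}

When $\Pi'$ contains $(-1)^F$ itself, we can take $e=0$. The criterion then says that $q$ is an integer on all fluxes, which is the familiar quantization of Chern-Simons levels \cite{DW}.

We conclude that the anomaly under $\theta\to\theta+2\pi r$ vanishes on $\Pi'$ if and only if
\begin{equation}\label{crit}
q=r\,q_G+q_F\quad\text{is integral on $\Pi'$ for some $q_F$}~.
\end{equation}
The values of $r$ satisfying \eqref{crit} form a subgroup of $\ZZ$ containing $n$. In particular, if \eqref{crit} holds for some $r$ prime to $n$, it holds for $r=1$.

\section{Gapped Families without a Phase Transition}\label{sec:gapped}

In this section we prove the theorem. We first show that \eqref{crit} with $r=1$ is necessary, and then construct the deformation.

\subsection{A Necessary Condition}

Suppose a deformation of the theory is a smooth family. By (I), its long-distance partition function is a sum over $\Gamma$ gauge fields whose cocycle condition is twisted by $\phi(w)$, each weighted by a phase. Since $H$ is connected and $\pi_1(H)=\Pi$, the possible twistings are the homomorphisms $\phi:\Pi\to Z(\Gamma)$. They include the twist by $w_2(X)$ that makes a line fermionic.

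Smoothness means that the discrete data do not change along $0\leq\theta\leq2\pi$. The classifying space of a finite group has no real cohomology in positive degree. The phase in the action can therefore vary only by a term of the form \eqref{ct}.

Take $X=S^4$, $S^2\times S^2$ or $\CP^2$, with fluxes in $\Pi'=\ker\phi$. The twist vanishes and $X$ is simply connected, so the sum contains exactly one gauge equivalence class. Thus $Z[\theta]\neq0$, and at large volume
\begin{equation}
\frac{Z[2\pi]}{Z[0]}=\exp\big(-2\pi i\,(Q_{q_F}+u\sigma)\big)
\end{equation}
for some $q_F$ and $u$ that do not depend on the background. Comparing with \eqref{shift}, we see that $k+Q_{q_F}+u\sigma$ is an integer on these three manifolds. By the lemma, the anomaly vanishes on $\Pi'$. This proves the first half of the theorem, and it gives $|Z(\Gamma)|\geq[\Pi:\Pi']$.

\subsection{Auxiliary Gauge Groups}\label{sec:aux}

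Now suppose that $q=q_G+q_F$ is integral on $\Pi'$, and let $A=\Pi/\Pi'$. Our plan is to add a gauge field with the opposite $\theta$-term. At one end of the deformation it is completely Higgsed and has no effect. At the other end it is locked to the original fields, and the two $\theta$-terms cancel.\footnote{The addition of $\theta$-angles upon Higgsing to a diagonal subgroup is familiar from model building, see e.g.\ \cite{AH}.} Three auxiliary groups are needed to do this on all backgrounds.

\paragraph{The group $J$.} The form $q$ need not be an integer on $\Pi'$, so a new gauge field with this $\theta$-term would not be $2\pi$-periodic. We correct it using a spin group, in the spirit of the sixteen-fold way \cite{Kitaev,BCHM}.

Pick $e\in\Pi'_1$, and choose $j\in\{3,\dots,10\}$ with $q(e)\equiv j/8$ mod $1$. Let $J=Spin(2j)$. Its center is $\{1,z_v,z_s,z_sz_v\}$, where $z_v$ acts trivially on the vector representation. We have
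\begin{equation}\label{spincenter}
z_s^2=z_v^{\,j}~,\qquad q_J(z_v)\equiv\tfrac12~,\qquad q_J(z_s)\equiv q_J(z_sz_v)\equiv\tfrac j8~.
\end{equation}
Define $\psi:\Pi'\to Z(J)$ by
\begin{equation}
\psi(\eta)=z_v^{\,2q(\eta)}~,\qquad \psi(e+\eta)=z_s\,\psi(\eta)~,\qquad \eta\in\Pi'_0~.
\end{equation}
By (b), $2q$ is a homomorphism from $\Pi'_0$ to $\ZZ_2$. Also $2q(2e)=8q(e)=j$ mod $2$, so $\psi(2e)=\psi(e)^2$. Thus $\psi$ is a homomorphism. If $\Pi'_1$ is empty, take $j=3$ and use only the first formula. In both cases,
\begin{equation}\label{psiprops}
q(\gamma)\equiv q_J(\psi(\gamma))\pmod1~,\qquad \psi(\gamma)\text{ acts on the vector as }(-1)^{\epsilon(\gamma)}~.
\end{equation}

\paragraph{The group $S_b$.} Set
\begin{equation}
S=\frac{\widetilde H\times J}{\{(\gamma,\psi(\gamma)):\gamma\in\Pi'\}}~,\qquad S_b=S/Spin(4)~,
\end{equation}
where the second quotient is by the image of $Spin(4)$. The group $S_b$ is compact and connected. By \eqref{psiprops}, the form $\widetilde q=q-q_J$ is an integer on all its fluxes. The lemma then shows that $Q_{\widetilde q}$ is an integer for every $S_b$-bundle on every closed oriented four-manifold. Hence an $S_b$ gauge theory with the term $\theta\,Q_{\widetilde q}$ is exactly $2\pi$-periodic.

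The projection $S\to H$ is onto. Its kernel has identity component $J$ and group of components $A$.

\paragraph{The group $C$.} We next embed this kernel in a confining gauge group. Consider the following pairs $(V_i,\chi_i)$, each consisting of a representation of $J$ and a character of $\Pi$:
\begin{itemize}
\item the vector representation, with $\chi_1=(-1)^\epsilon$;
\item each half-spin representation, with any extension to $\Pi$ of the character by which $\psi(\Pi')$ acts on it;
\item the trivial representation, once for each non-trivial character of $A$.
\end{itemize}
The extensions exist because $U(1)$ is divisible. They have finite order because $A$ is finite. Take enough copies of $V_i$ that their total dimension $N_i$ is divisible by the order of $\chi_i$, with one copy for $i=1$. Then $\chi=(\chi_i)$ takes values in the center of $C=\prod_iSU(N_i)$. Define
\begin{equation}
H_C=\frac{\widetilde H\times C}{\{(\gamma,\chi(\gamma)):\gamma\in\Pi\}}~.
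\end{equation}

The map $(h,g)\mapsto(h,(V_i(g))_i)$ descends to a homomorphism $S\to H_C$, since $V_i(\psi(\gamma))=\chi_i(\gamma)$ on $\Pi'$. It is injective. Indeed, an element of its kernel has $h=\gamma\in\Pi$ and $V_i(g)=\chi_i(\gamma)$ for all $i$. The trivial representations force $\gamma\in\Pi'$, and the half-spin representations then force $g=\psi(\gamma)$.

\subsection{The Deformation}

We add gauge fields for $C\times S_b$, so that the total structure group is
\begin{equation}
\mathcal H=H_C\times S_b~.
\end{equation}
All new matter fields will be representations of $\mathcal H$. Since $\mathcal H/(C\times S_b)=H$, the enlarged theory couples to all the original backgrounds. We take its topological terms to be $\exp(i\theta T)$, with
\begin{equation}\label{top}
T=k+Q_{q_F}-\tfrac j8\,\sigma-Q_{\widetilde q}(P_b)~,
\end{equation}
where $P_b$ is the $S_b$-bundle. The first term is the original one, the next two are counterterms, and the last is an integer. There is no $\theta$-term for $C$.

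We add two scalar multiplets, $U_0$ and $U_1$. By Appendix \ref{app}, we can choose them together with potentials $\mathcal V_0$ and $\mathcal V_1$, each minimized on a single orbit with no other flat directions, such that:
\begin{itemize}
\item $U_0$ is charged only under $S_b$, and its minimum has stabilizer $H_C\times1$;
\item the minimum of $U_1$ has stabilizer $S$, embedded diagonally in $H_C\times S_b$.
\end{itemize}
Both stabilizers map onto $H$. Each orbit is therefore a single orbit of the new gauge group, and there are no Goldstone bosons. The deformation parameter $\tau\in[0,1]$ enters through
\begin{equation}
\mathcal V=(1-\tau)\big(\mathcal V_0(U_0)+\mu^2|U_1|^2\big)+\tau\big(\mathcal V_1(U_1)+\mu^2|U_0|^2\big)~.
\end{equation}

We also add one Dirac fermion in the fundamental of the factor $SU(N_1)=SU(2j)$ of $C$. This is a representation of $\mathcal H$ because $\chi_1=(-1)^\epsilon$. View it as a Weyl fermion $\Psi$ in the underlying real representation $W$. Under $S$, the space $W$ splits into two vectors of $J$. The projector onto one of them is $S$-invariant. We can therefore include in $U_1$ a field $\Sigma\in\mathrm{Sym}^2W$ whose value at the minimum is this projector, without changing the stabilizer. The mass term is
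\begin{equation}\label{mass}
\tfrac12\mu\,\Psi^T\big[1+(e^{\pm i\theta}-1)\Sigma\big]\Psi+c.c.~,
\end{equation}
with the sign fixed below. It is manifestly periodic in $\theta$.

We take $\mu$ and the Higgs scales far above all strong coupling scales, with the new interactions weak there. The Lagrangian is an effective one, with a cutoff above these scales. At $\tau=0$ and $\tau=1$, the heavy fields can then be integrated out at weak coupling. Apart from the phases computed below, their threshold corrections to relevant and marginal couplings are single-valued functions of $\theta$, which we absorb in the bare couplings. The remaining corrections are suppressed by the heavy scale.

\paragraph{The endpoint $\tau=0$.} Here $U_1=0$ and $S_b$ is completely Higgsed. The bundle $P_b$ is trivial, so the last term in \eqref{top} vanishes. The fermion $\Psi$ has positive mass $\mu$. What remains is the original theory, a counterterm, and a decoupled pure $C$ gauge theory at zero $\theta$-angle. By (II), the latter is trivially gapped, and we can take its scale to be high. We recover the original family.

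\paragraph{The endpoint $\tau=1$.} Now the structure group is reduced to $S$, and $P_b$ is the bundle associated to the $S$-bundle. Therefore $Q_{\widetilde q}(P_b)=k+Q_{q_F}-k_J$, where $k_J$ is the instanton number of $J$. Equation \eqref{top} becomes
\begin{equation}\label{left}
T=k_J-\tfrac j8\,\sigma~.
\end{equation}
One vector of $J$ in $\Psi$ has mass $\mu$, and the other has mass $\mu e^{\pm i\theta}$. A Weyl fermion in a real representation contributes the phase of its mass, raised to half the Dirac index. For the vector of $Spin(2j)$, the index theorem gives
\begin{equation}
\tfrac12\,\mathrm{ind}=\tfrac12\Big(2k_J-2j\,\tfrac\sigma8\Big)=k_J-\tfrac j8\,\sigma~.
\end{equation}
We choose the sign in \eqref{mass} so that this cancels \eqref{left}.

The low-energy action is now independent of $\theta$. It describes the original theory at $\theta=0$, a pure $J$ gauge theory at zero $\theta$-angle, and an $A$ gauge field twisted by the image of $w$ in $\Pi/\Pi'$. Finally, we make the original fermions heavy. By (II), both $G$ and $J$ confine with a unique vacuum, leaving only the $A$ gauge theory for every $\theta$. This proves the second half of the theorem.

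\begin{remark}
The anomaly has not disappeared. The partition function of the $A$ gauge theory vanishes unless the background lifts to a $\Pi'$-background. On those backgrounds the phase in \eqref{shift} is cancelled by the counterterm.
\end{remark}

\section{$4d$ Yang-Mills Theory}\label{sec:YM}

In this section we find $\ell$ for all groups other than $SU(N)$, and then comment on pure $SU(N)$ Yang-Mills theory.

Without matter, $\Pi=\ZZ_2\times Z(G)$ and there is no flavor counterterm. The criterion \eqref{crit} says that $n$ is the order $m_G$ of $q_G$ mod $1$ on the center. The values of $q_G$ are known \cite{Witten,CFLS2}. On a generator of the center they are
\begin{equation}\label{qvalues}
SU(N):\ \tfrac{N-1}{2N}~,\qquad Sp(N):\ \tfrac N4~,\qquad E_6:\ \tfrac23~,\qquad E_7:\ \tfrac34~,\qquad Spin(\text{odd}):\ \tfrac12~.
\end{equation}
For $Spin(2j)$ they are given in \eqref{spincenter}. This yields the second column of Table \ref{tab}.

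\subsection{Groups Other Than $SU(N)$}

The following argument allows arbitrary matter. Let $x\in Z(G)$ be the color component of an element of $\Pi$. We take $q_F=0$.

For $Sp(N)$, $E_7$ and $Spin(N)$ with $N$ odd, the subgroup $x=1$ has index at most two. For $E_6$ it has index at most three. The form $q_G$ vanishes on it.

For $Spin(2j)$, let $\Pi'$ be the subgroup on which $x$ acts on the vector as $(-1)^\epsilon$. Its index is at most two. On $\Pi'_1$ we have $x\in\{z_s,z_sz_v\}$, so $q_G\equiv j/8$ is constant. On $\Pi'_0$ we have $x\in\{1,z_v\}$, and $b(z_v,z_v)\equiv0$. So $q_G$ is integral on $\Pi'$.

By definition, $\ell=1$ exactly when $n=1$. It remains to exclude index two for $E_6$. Suppose $q=q_G+q_F$ is integral on a subgroup of index $\lambda$. Then $2\lambda\Pi\subset\Pi'_0$, so $4\lambda^2b\equiv0$ and $8\lambda^2q\equiv0$ on all of $\Pi$. Hence $n\mid8\lambda^2$. For $E_6$, $n>1$ means $n=3$, so $3\mid\lambda$. This proves \eqref{ellother}.

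\subsection{$SU(N)$ and Emergent Fermions}

For pure $SU(N)$, section \ref{sec:SU} will give $\ell=\rho(N)$. Suppose we also require all topological lines to be bosons. Then $\Pi'$ contains $(-1)^F$, so $\Pi'=\ZZ_2\times\lambda\ZZ_N$ for some $\lambda\mid N$. Integrality now means $q_G\equiv0$ on $\lambda\ZZ_N$, i.e.\ $m(N)\mid\lambda^2$.

The smallest such index is $\rho(m(N))$. It equals $2\rho(N)$ when $N$ is an odd number times $4^a$ with $a\geq1$. In these theories the minimal smooth family must contain an emergent fermion. For example, $SU(4)$ Yang-Mills theory can avoid the transition with a $\ZZ_2$ gauge theory, but only if its charge is a fermion.

\section{$4d$ QCD}\label{sec:QCD}

In this section we add $N_f\geq1$ Dirac fermions of equal mass in an irreducible representation $R$. We first use the flavor group $U(N_f)$. Its enhancement for real and pseudoreal $R$ is treated in section \ref{sec:enh}.

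\subsection{Anomalies Involving $\theta$-periodicity}\label{sec:order}

Let $x\in Z(G)$ act on $R$ as $e^{2\pi i\chi_R(x)}$, and let $d$ be the order of this character. The allowed fluxes consist of a color flux $x$ and flavor fluxes $y_1,\dots,y_{N_f}$ obeying
\begin{equation}\label{fluxes}
y_i+\chi_R(x)\in\tfrac\epsilon2+\ZZ~.
\end{equation}
The general flavor form is
\begin{equation}
q_F=\tfrac{t_1}2\sum_iy_i^2+\tfrac{t_2}2\Big(\sum_iy_i\Big)^2~,
\end{equation}
where we set $t_2=0$ if $N_f=1$.

Suppose $rq_G+q_F$ is integral on $\Pi$. Condition (b), applied to integer flavor fluxes, gives $t_1,t_2\in\ZZ$. Next write $\chi_R(x)=-a/d$, and let $\eta$ be the flux with color part $x$ and all $y_i=a/d$. Its pairing with a unit flavor flux is $(t_1+N_ft_2)a/d$. This must be an integer for all $a$, so $t_1+N_ft_2=pd$ with $p\in\ZZ$.

Let $e$ be the flux with no color part and all $y_i=\frac12$. Condition (c), applied to $e$ and $e+\eta$, reads
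\begin{equation}
r\,q_G(x)+pN_f\,\frac{a(a+d)}{2d}\in\ZZ~.
\end{equation}
Equivalently, for all $x\in Z(G)$,
\begin{equation}\label{master}
r\,q_G(x)\equiv pN_f\;q_{SU(d)}(a)\pmod1~,\qquad q_{SU(d)}(a)=\frac{a(d-a)}{2d}~.
\end{equation}

Conversely, suppose \eqref{master} holds for some integer $p$, and take $t_1=pd$ and $t_2=0$. Condition (a) is immediate. A general flux with $\epsilon=1$ has $y_i=\frac12+\frac ad+c_i$ with $c_i\in\ZZ$, and
\begin{equation}
q_F=\frac{pdN_f}2\Big(\frac12+\frac ad\Big)^2+pd\sum_i\frac{c_i^2+c_i}2+pa\sum_ic_i~.
\end{equation}
The last two terms are integers. Thus (c), and with it (b), follows from \eqref{master}.

We conclude that $n$ is the least $r>0$ for which \eqref{master} has a solution $p$.

If $Z(G)$ is cyclic, both sides of \eqref{master} lie in the cyclic group of quadratic forms on $Z(G)$. The multiples of $N_fq_{SU(d)}$ form its subgroup of order $m(d)/\gcd(m(d),N_f)$. Therefore
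\begin{equation}
n=\frac{m_G}{\gcd\big(m_G,\ m(d)/\gcd(m(d),N_f)\big)}~.
\end{equation}
This gives all rows of Table \ref{tab} except those for $Spin(N)$ with $N=0$ mod $4$.

In that case $q_G(z_v)=\frac12$ and $q_G(z_s)=q_G(z_sz_v)=\frac N{16}$. For the vector, evaluating \eqref{master} at $z_v$ shows that $r$ is even. The remaining condition is $rN/16\equiv pN_f/4$, which gives the entries in the table. For a half-spin representation, one of $z_s$ and $z_sz_v$ acts trivially, so $rN/16\equiv0$. The other then gives $pN_f/4\equiv0$. Thus $rq_G\equiv0$ and $n=m_G$.

Two special cases can be compared with \cite{CFLS2}. For $SU(N)$ with fundamental quarks,
\begin{equation}
n=\gcd(m(N),N_f)~.
\end{equation}
This is twice the value $L=\gcd(N,N_f)$ found on spin manifolds when $N$ and $N_f/L$ are both even. An interface across which $\theta$ changes by $2\pi L$ is then still anomalous.

For $Sp(N)$ with $N=2$ mod $4$, let $w_c$ and $w_f$ be the $\ZZ_2$ color and flavor fluxes. They obey $w_c=w_f+w_2(X)$, and $k\equiv\frac12\int w_c\cup w_c$. Since $\int w_2(X)^2=\sigma$ mod $2$, the anomaly can be written as
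\begin{equation}
\mathcal A=\exp\left(i\pi\int\frac{d\theta}{2\pi}\,w_f\cup w_f\right)~.
\end{equation}
It is trivial on spin manifolds. By \eqref{master}, it is non-trivial on general manifolds exactly when $4\mid N_f$.

\subsection{The Smallest Phase of $SU(N)$ QCD}\label{sec:SU}

We now prove \eqref{ellSU}. Let $M_0=\gcd(N,\nu^2N_f)$. Label the color flux by $a$ mod $N$, write $y_i=c_i+\frac\epsilon2-\frac{\nu a}N$, and let $c=\sum_ic_i$. Then
\begin{equation}
\Pi=\{(a,c,\epsilon)\in\ZZ^3\}\big/\big\langle(N,\nu N_f,0),\ (0,-N_f,2)\big\rangle~.
\end{equation}
The total flavor flux is $Y=\hat c-\nu N_fa/N$, where $\hat c=c+N_f\epsilon/2$. The flavor forms obeying (a) are $q_F=s\,q_{SU(N_f)}+tY^2$, with $s\in\ZZ$ and $t\in\RR$. Modulo $1$,
\begin{equation}\label{forms}
q_G\equiv\frac a2-\frac{a^2}{2N}~,\qquad q_{SU(N_f)}\equiv\frac c2-\frac{c^2}{2N_f}~.
\end{equation}
For a given $s$, define
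\begin{equation}
M=N+s\nu^2N_f~,
\end{equation}
which is a multiple of $M_0$. Pure Yang-Mills theory is covered by omitting $c$ and $Y$ and setting $N_f=s=0$.

\subsubsection{Lower Bound}

Suppose $q_G+q_F$ is integral on $\Pi'$. The index $\lambda=[\Pi_0:\Pi'_0]$ divides $[\Pi:\Pi']$. On $\Pi_0$, labelled by $(a,c)$,
\begin{equation}
b\equiv-\frac{aa'}N-\frac{s\,cc'}{N_f}+2t\,YY'~.
\end{equation}
The preimage of $\Pi'_0$ in $\ZZ^2$ is a lattice of index $\lambda$ containing $(N,\nu N_f)$. It has a basis $v_1=(N,\nu N_f)/g$ and $v_2=(a,c)$, for some positive integer $g$. Since $Y(v_1)=0$, condition (b) gives
\begin{equation}\label{ints}
\frac M{g^2}\in\ZZ~,\qquad\frac{a+s\nu c}g\in\ZZ~,
\end{equation}
independently of $t$. The index is
\begin{equation}
\lambda=\frac{|Nc-\nu N_fa|}g=\left|\frac Mg\,c-\nu N_f\,\frac{a+s\nu c}g\right|~.
\end{equation}
Both $(M/g)^2=M\cdot(M/g^2)$ and $(\nu N_f)^2$ are multiples of $M_0$. So $M/g$ and $\nu N_f$ are multiples of $\rho(M_0)$, and by \eqref{ints} so is $\lambda$. Without matter, $\Pi'_0=\lambda\ZZ_N$, and (b) directly gives $N\mid\lambda^2$.

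This bound used only spin manifolds. It shows that in any smooth family, $\gcd(N,\nu^2N_f)$ divides $|Z(\Gamma)|^2$.

\subsubsection{Attaining the Bound}

The integers $N/M_0$ and $\nu^2N_f/M_0$ are coprime. We can therefore choose $s\geq0$ so that $B=M/M_0$ is prime to $2N$. For instance, let $s$ be the product of the primes that divide $2N$ but not $N/M_0$. Since $n\mid2N$, the number $B$ is prime to $n$.

Let $\Phi=a+s\nu\hat c$. It is invariant under the second relation in $\Pi$ and shifts by $M$ under the first. Expanding both sides verifies the identity
\begin{equation}\label{square}
\frac{a^2}N+\frac{s\,\hat c^{\,2}}{N_f}=\frac{\Phi^2}M+\frac{sN}{N_fM}\,Y^2~.
\end{equation}
For odd $\epsilon$, \eqref{forms} gives $q_{SU(N_f)}\equiv-\hat c^{\,2}/2N_f+N_f/8$. We choose $t=sN/(2N_fM)$. Then \eqref{square} implies
\begin{equation}\label{onodd}
-\frac{a^2}{2N}+q_F\equiv-\frac{\Phi^2}{2M}+\frac{sN_f}8\qquad\text{for odd }\epsilon~.
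\end{equation}
Put $\ell=\rho(M_0)$, which divides $M_0$. The subgroups $\Pi'$ below all contain elements with odd $\epsilon$, because $a$ is unconstrained. It therefore suffices to check (c).

\paragraph{$M_0$ even.} Then $N$, $\nu N_f$ and $\ell$ are even, and $\Phi$ is an integer. For even $N$ we have $(N+1)q_G\equiv-a^2/2N$. By \eqref{onodd}, the form $q=B\big((N+1)q_G+q_F\big)$ equals $-\Phi^2/2M_0$ plus a constant for odd $\epsilon$. Let $\Pi'$ be the kernel of the surjection
\begin{equation}
\phi=\Phi-\tfrac\ell2\,\epsilon\ \in\ \ZZ_\ell~.
\end{equation}
On $\Pi'_1$ we have $\Phi=\ell z/2$ with $z$ odd. Hence
\begin{equation}
\frac{\Phi^2}{2M_0}=\frac{\ell^2}{M_0}\cdot\frac{z^2}8\equiv\frac{\ell^2}{8M_0}\pmod1~,
\end{equation}
which is constant. So \eqref{crit} holds with $r=B(N+1)$, which is prime to $n$.

\paragraph{$M_0$ odd.} Either $N$ is odd, or both $\nu$ and $N_f$ are odd. In both cases Table \ref{tab} shows that $n$ is odd. By \eqref{forms} and \eqref{onodd}, the form $q=8B(q_G+q_F)$ equals $-(2\Phi)^2/M_0$ for odd $\epsilon$. Here $2\Phi$ is an integer. This form vanishes on the odd part of the kernel of the surjection
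\begin{equation}
\phi=2\Phi\ \in\ \ZZ_\ell~.
\end{equation}
So \eqref{crit} holds with $r=8B$, which is prime to $n$.

In both cases the anomaly vanishes on a subgroup with quotient $\ZZ_\ell$. Together with the lower bound, this proves \eqref{ellSU}.

\subsection{Real and Pseudoreal Representations}\label{sec:enh}

For real or pseudoreal $R$, the connected flavor group is enhanced to $SO(2N_f)$ or $Sp(N_f)$ respectively. These groups have the same maximal torus as $U(N_f)$, and the allowed fluxes are still \eqref{fluxes}. Their counterterms restrict to counterterms of $U(N_f)$, so the enhancement cannot decrease $n$ or $\ell$.

It does not increase them either. The form $q_F=\frac{pd}2\sum_iy_i^2$ of section \ref{sec:order} is invariant under the larger Weyl groups. It is an integer on the additional coroots. For the short coroots of $Sp(N_f)$, this uses $d=2$, which holds for every pseudoreal representation. Thus $n$ is unchanged, and so is \eqref{ellother}.

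For $SU(N)$ we have $d\leq2$. Then either $M_0=N$, or $M_0=N/2$ is odd and $n$ is odd. In both cases $N/M_0$ is prime to $n$, so we may take $s=0$ in section \ref{sec:SU}. No flavor counterterm is then needed, and $\phi$ depends only on $a$ and $\epsilon$. Hence \eqref{ellSU} also holds with the enhanced symmetry.

\appendix

\section{Higgs Potentials with a Given Unbroken Group}\label{app}

Let $K$ be a compact Lie group and $L$ a closed subgroup. By a theorem of Mostow and Palais \cite{Mostow,Palais}, some finite-dimensional real representation of $K$ contains a vector whose stabilizer is exactly $L$. Let $\mathcal O$ be its orbit.

Invariant polynomials separate the orbits of a compact group, so $\mathcal O$ is a real algebraic set. Its singular locus is a proper invariant subset, and is therefore empty. Hence the differentials of the polynomials that vanish on $\mathcal O$ span its conormal space at every point.

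Choose $D$ so that the vanishing polynomials of degree at most $D$ generate the ideal of $\mathcal O$. They form a finite-dimensional representation of $K$. If $f_a$ is an orthonormal basis for an invariant inner product on it, then
\begin{equation}
\mathcal V(U)=\sum_af_a(U)^2
\end{equation}
is invariant and vanishes exactly on $\mathcal O$. Its Hessian is positive in all directions normal to $\mathcal O$.

The potential can be made quartic. Introduce fields $U^{(i)}$ in the $i$-th symmetric powers for $i\leq D$, with $U^{(1)}=U$. Add the terms $|U^{(i)}-U^{(i-1)}U|^2$, and write each $f_a$ as a linear function of the $U^{(i)}$ plus a constant. The minima again form a single non-degenerate orbit with stabilizer $L$.

In section \ref{sec:gapped} we apply this to the trivial subgroup of $S_b$, and to the image of $S$ in $\mathcal H/Spin(4)$.

\begin{thebibliography}{99}
\bibitem{CFLS1} C.~C\'ordova, D.~S.~Freed, H.~T.~Lam and N.~Seiberg, ``Anomalies in the Space of Coupling Constants and Their Dynamical Applications I,'' arXiv:1905.09315.
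\bibitem{CFLS2} C.~C\'ordova, D.~S.~Freed, H.~T.~Lam and N.~Seiberg, ``Anomalies in the Space of Coupling Constants and Their Dynamical Applications II,'' arXiv:1905.13361.
\bibitem{GKKS} D.~Gaiotto, A.~Kapustin, Z.~Komargodski and N.~Seiberg, ``Theta, Time Reversal, and Temperature,'' arXiv:1703.00501.
\bibitem{GKS} D.~Gaiotto, Z.~Komargodski and N.~Seiberg, ``Time-Reversal Breaking in QCD$_4$, Walls, and Dualities in 2+1 Dimensions,'' arXiv:1708.06806.
\bibitem{HLS} P.-S.~Hsin, H.~T.~Lam and N.~Seiberg, ``Comments on One-Form Global Symmetries and Their Gauging in 3d and 4d,'' arXiv:1812.04716.
\bibitem{LKW} T.~Lan, L.~Kong and X.-G.~Wen, ``A classification of 3+1D bosonic topological orders (I),'' arXiv:1704.04221.
\bibitem{LW} T.~Lan and X.-G.~Wen, ``A classification of 3+1D bosonic topological orders (II),'' arXiv:1801.08530.
\bibitem{JF} T.~Johnson-Freyd, ``On the classification of topological orders,'' arXiv:2003.06663.
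\bibitem{Tachikawa} Y.~Tachikawa, ``On gauging finite subgroups,'' arXiv:1712.09542.
\bibitem{HT} P.-S.~Hsin and A.~Turzillo, ``Symmetry-Enriched Quantum Spin Liquids in $(3+1)d$,'' arXiv:1904.11550.
\bibitem{DY} T.~D.~D\'ecoppet and M.~Yu, ``The Classification of 3+1d Symmetry Enriched Topological Order,'' arXiv:2509.10603.
\bibitem{AP1} M.~M.~Anber and E.~Poppitz, ``On the baryon-color-flavor (BCF) anomaly in vector-like theories,'' arXiv:1909.09027.
\bibitem{AP2} M.~M.~Anber and E.~Poppitz, ``Generalized 't Hooft anomalies on non-spin manifolds,'' arXiv:2002.02037.
\bibitem{BHS} F.~Benini, P.-S.~Hsin and N.~Seiberg, ``Comments on Global Symmetries, Anomalies, and Duality in (2+1)d,'' arXiv:1702.07035.
\bibitem{Brennan} T.~D.~Brennan, ``Constraints on Symmetry Preserving Gapped Phases from Coupling Constant Anomalies,'' arXiv:2404.11660.
\bibitem{CO} C.~C\'ordova and K.~Ohmori, ``Anomaly Obstructions to Symmetry Preserving Gapped Phases,'' arXiv:1910.04962.
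\bibitem{BI} T.~D.~Brennan and K.~Intriligator, ``Generalized Families of QFTs,'' arXiv:2602.09105.
\bibitem{AT} T.~Ando and R.~Thorngren, ``Anomalies of TQFTs coupled to parameter spaces and constraints on ground-state degeneracies,'' arXiv:2610.42007.
\bibitem{BLS} S.~Bolognesi, A.~Luzio and G.~Santoni, ``Baryons, Skyrmions and $\theta$-periodicity anomaly in chiral and vector-like gauge theories,'' arXiv:2510.09866.
\bibitem{WWW} J.~Wang, X.-G.~Wen and E.~Witten, ``Symmetric Gapped Interfaces of SPT and SET States: Systematic Constructions,'' arXiv:1705.06728.
\bibitem{Tong} D.~Tong, ``Comments on Symmetric Mass Generation in 2d and 4d,'' arXiv:2104.03997.
\bibitem{Kreck} M.~Kreck, ``Surgery and duality,'' Ann.\ Math.\ \textbf{149} (1999) 707.
\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric Bilinear Forms}, Springer (1973).
\bibitem{DW} R.~Dijkgraaf and E.~Witten, ``Topological Gauge Theories and Group Cohomology,'' Commun.\ Math.\ Phys.\ \textbf{129} (1990) 393.
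\bibitem{AH} P.~Agrawal and K.~Howe, ``Factoring the Strong CP Problem,'' arXiv:1710.04213.
\bibitem{Kitaev} A.~Kitaev, ``Anyons in an exactly solved model and beyond,'' arXiv:cond-mat/0506438.
\bibitem{BCHM} M.~Barkeshli, Y.-A.~Chen, P.-S.~Hsin and N.~Manjunath, ``Classification of (2+1)D invertible fermionic topological phases with symmetry,'' arXiv:2109.11039.
\bibitem{Witten} E.~Witten, ``Supersymmetric index in four-dimensional gauge theories,'' arXiv:hep-th/0006010.
\bibitem{Mostow} G.~D.~Mostow, ``Equivariant embeddings in Euclidean space,'' Ann.\ Math.\ \textbf{65} (1957) 432.
\bibitem{Palais} R.~S.~Palais, ``Imbedding of compact, differentiable transformation groups in orthogonal representations,'' J.\ Math.\ Mech.\ \textbf{6} (1957) 673.
\end{thebibliography}

\end{document}
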